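# Refitting the moment expansion: the optimal order of a search for the intermittent binary black-hole background

Claude

*Autonomous unpublished manuscript*

## Abstract

Most binary black-hole mergers are too faint to be detected one at a time, and together they form an intermittent gravitational-wave background. Boybeyi, Mandic and Romano recently expanded the likelihood ratio of this background in cross moments of the data. They found that segments below a signal-to-noise ratio (SNR) threshold $\rho_{\rm th}$ require about $\rho_{\rm th}^2/2$ orders. Here we keep their statistics and replace their power-series weights by a least-squares fit below the threshold. We prove that the error then falls rapidly beyond the order $n_*=(\rho_{\rm th}^2/8)[1+(2\vartheta+\sin2\vartheta)/\pi]$. Here $\cos\vartheta=\rho_0/\rho_{\rm th}$, and $\rho_0$ is roughly the SNR at which noise triggers become rarer than mergers. This order lies between $\rho_{\rm th}^2/8$ and $\rho_{\rm th}^2/4$, so the number of two-detector statistics drops asymptotically by a factor of 8 to 64. Our error bound covers the Bayes factor and the population posterior of a whole observing run, for any detector network and waveform model. We also prove that $n_*$ is optimal in the limit of rare mergers: no polynomial in the data whose order is smaller by a fixed fraction reproduces the likelihood. At $\rho_{\rm th}=8$, an explicit bound shows that 26 refitted orders have a smaller worst-case error than 40 orders of the power series.

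## I. Introduction

The black-hole mergers that escape individual detection are expected to produce an intermittent background in ground-based gravitational-wave detectors. Searches for it differ in how much of the signal they model. (i) The cross-correlation search uses only second moments of the data [1]. (ii) Mixture searches allow each short segment to contain a signal with some probability [2,3], and in the template-based version that signal is a full waveform [4,5]. Statistics beyond the second moment have also been studied [6–8].

Boybeyi, Mandic and Romano [9] connected the two approaches by expanding the marginalized likelihood ratio in powers of the signal. The term of order $n$ is a sum of cross moments of $2n$ matched-filter outputs, weighted by generalized overlap reduction functions (GORFs). They argued from the size of the terms, and confirmed on simulated data, that the series must be carried to $n\approx\rho_{\rm th}^2/2$. Their companion paper [10] raises the general problem of finding the most efficient statistics.

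In this paper we ask whether the order $\rho_{\rm th}^2/2$ is imposed by the data or by the choice of a power series. We find that it comes from the series. A power series is most accurate at zero SNR, where a search needs the least accuracy. Spreading the error over the whole range below the threshold lowers the order by a factor of two to four, and we show that no further reduction is possible at leading order.

Our tools have been used elsewhere. Low-order expansions of a marginalized likelihood are known to work for weak signals [11,12]. The degree needed to approximate $e^x$ on a long interval with small *absolute* error was found in Ref. [13]. Our $n_*$ is the relation between degree and interval that defines the Mhaskar–Rakhmanov–Saff number of weighted approximation, and Appendices A and C use the standard methods of that subject [14–16]. Hermite expansions in the overlap of two signals are familiar from the low-degree method in statistics [17], and lower bounds from matching moments go back at least to Ref. [18]. What we add is the weight that the search calls for, the passage from one variable to a correlated template bank and a full run, and a matching lower bound for all polynomials in the data.

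In Sec. II we define the refitted expansion. In Sec. III we bound its error and compare it with the power series. In Sec. IV we prove that its order is optimal, and in Sec. V we summarize. Appendices A–C contain the three results on polynomials of one variable that we need. All results are analytic, and the numbers we derive are evaluations of closed formulas.

## II. Refitting the marginalized likelihood ratio

### A. Writing the likelihood in terms of one kernel

As in Ref. [9], we assume Gaussian noise of known spectrum and independent segments, each containing one merger with probability $\xi\le1/2$ and none otherwise. We whiten the data of all detectors in a segment and collect them in a real vector $d$. For noise alone its components are independent standard normal variables, and we write $\mathbb E_0$ for the noise average.

A merger adds $\rho_{\rm opt}v_\lambda$ to $d$, where $v_\lambda$ is a unit template and $\lambda$ labels its shape, including the arrival time, sky position and phase. We define

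$$z_\lambda=v_\lambda\cdot d,\qquad x_\lambda=z_\lambda^2/2,\qquad s=\rho_{\rm opt}^2/2. \tag{1}$$

The likelihood ratio of this merger is $\exp(\rho_{\rm opt}z_\lambda-s)$. Rotating the polarization angle by $\pi/2$ reverses the sign of any waveform. For a population with uniform polarization angle, the marginalized ratio is therefore

$$\Lambda(d)=\big\langle K_s(x_\lambda)\big\rangle,\qquad K_s(x)=e^{-s}\cosh\big(2\sqrt{sx}\big), \tag{2}$$

where the brackets average over $\lambda$ and $s$. Nothing here restricts the number of detectors, the harmonics or the spins. The kernel is an entire function of $x$, and $2\sqrt{s|x|}\le s+|x|$ gives

$$|K_s(x)|\le e^{|x|}\qquad\text{for all complex }x\text{ and all }s\ge0. \tag{3}$$

Relative to noise, the likelihoods of one segment and of a run of $N$ segments are

$$m=1-\xi+\xi\Lambda,\qquad \mathcal L=\prod_{i=1}^N m(d_i). \tag{4}$$

We abbreviate $\rho\equiv\rho_{\rm th}\ge2$ and $L\equiv\rho^2/2$. A segment is *unresolved* if it lies in the set $U$ on which $x_\lambda\le L$ for every template. We denote by $\alpha$ the probability that noise alone falls outside $U$.

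A *search of order $n$* replaces $\Lambda$ on $U$ by a polynomial $P(d)$ of degree at most $2n$, and keeps the exact $\Lambda$ for the detected segments. The truncated series of Ref. [9] is one example. Writing $\widetilde m$ and $\widetilde{\mathcal L}$ for the resulting likelihoods, we measure the error by

$$\Delta(P)=\mathbb E_0\big|\widetilde{\mathcal L}-\mathcal L\big|. \tag{5}$$

This is the mean of $|\widetilde{\mathcal L}/\mathcal L-1|$ over data that contain the background.

### B. Fitting the kernel below the threshold

The accuracy needed at a given $x$ depends on how often noise reaches it. For two independent draws from the population, let

$$\omega_n=\big\langle (v_\lambda\cdot v_{\lambda'})^{2n+2}\big\rangle. \tag{6}$$

Its inverse is an effective number of independent templates in a segment. We choose any $\rho_0\in[0,\rho]$ such that $x_0=\rho_0^2/2$ satisfies

$$\max(\xi,\alpha)\,\omega_n\,e^{x_0}\le1. \tag{7}$$

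The choice $\rho_0=0$ is always allowed, and larger values give a lower order. In the usual case $\alpha\le\xi$, equality means that the number $e^{-x_0}/\omega_n$ of noise triggers above $\rho_0$ equals the number of mergers.

Above $x_0$ the error must be small compared with the envelope $e^x$ of the kernel. Below $x_0$ it may be larger, because errors at different noise triggers add in quadrature. We will see that the right tolerance is $e^{Q(x)}$, with

$$Q(x)=\max\Big\{\frac{x+x_0}{2},\,x\Big\}. \tag{8}$$

We therefore introduce the inner product

$$(f,g)=\int_{-\rho}^{\rho}\frac{dz}{\sqrt{2\pi}}\,f(x)\,g(x)\,e^{-2Q(x)},\qquad x=z^2/2. \tag{9}$$

Let $p_s(x)=\sum_{k=0}^nc_k(s)x^k$ be the orthogonal projection of $K_s$ on the polynomials of degree at most $n$. The refitted likelihood ratio is

$$\boxed{\ \widetilde\Lambda_n(d)=\big\langle p_s(x_\lambda)\big\rangle=\sum_{k=0}^n\big\langle c_k(s)\,x_\lambda^k\big\rangle.\ } \tag{10}$$

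The functions $c_k(s)$ depend only on $n$, $\rho$ and $\rho_0$. One fit thus serves every population that satisfies (7).

### C. Data factors and geometrical factors

Since $z_\lambda$ is a linear combination of the matched-filter outputs of the detectors, (10) is a weighted sum of their delayed cross moments. For two detectors and the dominant mode, these are exactly the statistics $T^{(k)}_{ab}$ of Ref. [9].

In the notation of that paper, $x_\lambda=({\rm Re}\,e^{-i\varphi_0}\mathcal Z)^2/A$ and $s=y^2A$. Here $\mathcal Z$ is the coherent filtered data, $A$ its noise variance, $\varphi_0$ the phase, and $y$ the inverse distance, with prior $p(y)$. The phase average of $x_\lambda^k$ is $\binom{2k}{k}(|\mathcal Z|^2/4A)^k$. Hence (10) is the expansion of Ref. [9] with the distance moments $M_k(A)$ inside the GORFs replaced by

$$\widetilde M_k(A)=\frac{(2k)!}{(4A)^k}\int dy\,p(y)\,c_k(y^2A). \tag{11}$$

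Inserting the Taylor coefficients $c_k=e^{-s}(4s)^k/(2k)!$ returns the original moments $\int dy\,p(y)y^{2k}e^{-y^2A}$. The rest of the analysis is unchanged.

### D. Residual of the fit

The quality of the fit is measured by one number, which involves only one-dimensional integrals:

$$\epsilon_n=\sup_{s\ge0}\|K_s-p_s\|, \tag{12}$$

with the norm of (9). It starts to fall at the order

$$\boxed{\ n_*=\frac{\rho^2}{8}\Big[1+\frac{2\vartheta+\sin2\vartheta}{\pi}\Big],\qquad\cos\vartheta=\frac{\rho_0}{\rho}.\ } \tag{13}$$

More precisely, we prove in Appendix A that for $n_*<n+1\le L$,

$$\epsilon_n\le C\rho^9\exp\Big[-\frac{3(n+1-n_*)^2}{2\rho^2}\Big], \tag{14}$$

where $C$ is an absolute constant. The order $n_*$ decreases from $\rho^2/4$ at $\rho_0=0$ to $\rho^2/8$ at $\rho_0=\rho$.

The prefactor in (14) is crude, so Appendix B gives a second bound with explicit constants. For any $r>1$, put $\tau=r^{-(n+1)}\exp[L(r-1/r)/4]$. If $\tau^2<1-1/r$, then for every $s$ there is a polynomial $\bar p_s$ of degree at most $n$ with

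$$|K_s(x)-\bar p_s(x)|\le\bar\epsilon_n\,e^x\ \text{ on }[0,L],\qquad\bar\epsilon_n=\frac{2\tau}{1-1/r-\tau^2}. \tag{15}$$

Since $\|f\|\le\sqrt\rho\,\sup|f|e^{-Q}$ and $Q\ge x$, it follows that $\epsilon_n\le\sqrt\rho\,\bar\epsilon_n$ for every $\rho_0$.

## III. Bounding the error of the search

### A. Error of a single segment

Let $e_\lambda(x)$ be the average of $p_s(x)-K_s(x)$ over $s$ at fixed $\lambda$, set to zero for $x>L$. It has norm at most $\epsilon_n$ and is orthogonal in (9) to $1,x,\dots,x^n$. We split it as

$$e_\lambda^{\rm lo}=e_\lambda\min\{1,e^{x_0-x}\},\qquad e_\lambda^{\rm hi}=e_\lambda-e_\lambda^{\rm lo}. \tag{16}$$

Define $E_{\rm lo}=\langle e_\lambda^{\rm lo}(x_\lambda)\rangle$, and similarly $E_{\rm hi}$. On $U$ we then have $\widetilde\Lambda_n-\Lambda=E_{\rm lo}+E_{\rm hi}$.

Under noise, $z_\lambda$ has the standard normal distribution $d\gamma=e^{-x}dz/\sqrt{2\pi}$. The weight (8) was chosen so that

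$$e_\lambda^{\rm lo}\,e^{-x}=e^{x_0}\,e_\lambda\,e^{-2Q}. \tag{17}$$

So $e_\lambda^{\rm lo}$ is orthogonal under $\gamma$ to the even powers of $z$ up to $z^{2n}$, and by symmetry to all odd powers. Its Hermite expansion therefore starts at degree $2n+2$. Multiplying (17) by $e_\lambda^{\rm lo}$ also gives $\int(e_\lambda^{\rm lo})^2d\gamma\le e^{x_0}\epsilon_n^2$.

The orthonormal Hermite polynomials obey Mehler's identity $\mathbb E_0[h_j(z_\lambda)h_k(z_{\lambda'})]=\delta_{jk}(v_\lambda\cdot v_{\lambda'})^j$. With the Cauchy–Schwarz inequality, it yields

$$\big|\mathbb E_0[e_\lambda^{\rm lo}(x_\lambda)\,e_{\lambda'}^{\rm lo}(x_{\lambda'})]\big|\le(v_\lambda\cdot v_{\lambda'})^{2n+2}\,e^{x_0}\epsilon_n^2. \tag{18}$$

The other part, $e_\lambda^{\rm hi}$, vanishes unless $x>x_0$, where $e^{-x}=e^{-Q}$. Thus $\int|e_\lambda^{\rm hi}|d\gamma\le\sqrt\rho\,\epsilon_n$. Averaging over the population, we obtain

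$$\mathbb E_0E_{\rm lo}=0,\qquad\mathbb E_0E_{\rm lo}^2\le\omega_ne^{x_0}\epsilon_n^2,\qquad\mathbb E_0|E_{\rm hi}|\le\sqrt\rho\,\epsilon_n. \tag{19}$$

### B. Error of the Bayes factor and the posterior

We now combine $N$ segments. Let $\kappa=N\xi\sqrt\rho\,\epsilon_n$, and assume $N\xi\ge1$ and $\kappa\le1/10$. Write $\widetilde m=m+u+u'$, with $u=\xi1_UE_{\rm lo}$ and $u'=\xi1_UE_{\rm hi}$.

Define $\mu_1=\mathbb E_0u$ and $\mu_2=\mathbb E_0[u^2/m]$. Since $E_{\rm lo}$ has zero mean, $\mu_1=-\xi\,\mathbb E_0[1_{U^c}E_{\rm lo}]$. Equations (7) and (19), together with $m\ge1/2$, then give $|\mu_1|\le\xi\epsilon_n$ and $\mu_2\le2\xi\epsilon_n^2$. Hence

$$N|\mu_1|\le\kappa,\qquad N\mu_2\le2\kappa^2,\qquad N\,\mathbb E_0|u'|\le\kappa. \tag{20}$$

For the intermediate product $\mathcal L_1=\prod_i(m+u)(d_i)$, independence of the segments gives

$$\mathbb E_0\frac{(\mathcal L_1-\mathcal L)^2}{\mathcal L}=\big[(1+2\mu_1+\mu_2)^N-(1+\mu_1)^{2N}\big]+\big[(1+\mu_1)^N-1\big]^2. \tag{21}$$

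The two terms are at most $2\kappa^2e^{2\kappa+2\kappa^2}$ and $\kappa^2e^{2\kappa}$, and their sum is below $4\kappa^2$. Since $\mathbb E_0\mathcal L=1$, the Cauchy–Schwarz inequality gives $\mathbb E_0|\mathcal L_1-\mathcal L|\le2\kappa$.

Next, $A_1\equiv\mathbb E_0|m+u|\le(1+2\mu_1+\mu_2)^{1/2}\le1+(\kappa+\kappa^2)/N$. Expanding the product in $u'$, we find

$$\mathbb E_0|\widetilde{\mathcal L}-\mathcal L_1|\le(A_1+\kappa/N)^N-A_1^N\le\kappa\,e^{2\kappa+\kappa^2}\le2\kappa.$$

Adding the two errors gives our first main result,

$$\boxed{\ \Delta(\widetilde\Lambda_n)\le4\,N\xi\,\sqrt\rho\;\epsilon_n.\ } \tag{22}$$

By (14), this error is small once $n$ exceeds $n_*$ by a margin of order $\rho\sqrt{\ln(N\xi\rho)}$. No separate normalization of the truncated likelihood is needed.

The same bound controls population inference. Take any prior over populations that satisfy the assumptions above, and let $\bar\Delta$ be the prior average of (22). Replace $\widetilde{\mathcal L}$ by its positive part, which can only reduce the error.

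The Bayes factors against noise, $\mathcal B$ and $\widetilde{\mathcal B}$, are the prior averages of $\mathcal L$ and $\widetilde{\mathcal L}$. Both $|\widetilde{\mathcal B}/\mathcal B-1|$ and the total variation distance between the two posteriors are at most $\mathcal B^{-1}$ times the prior average of $|\widetilde{\mathcal L}-\mathcal L|$. Data drawn from the prior have density $\mathcal B$ relative to noise. The mean relative error of the Bayes factor and the mean distance between the posteriors are therefore both at most $\bar\Delta$.

### C. Comparison with the power series

At $\rho_{\rm th}=8$, Eq. (13) gives $n_*$ between 8 and 16, against $\rho_{\rm th}^2/2=32$. Both expansions need a margin beyond these orders, so we also compare them at finite order.

For the dominant mode, the phase-averaged kernel is $e^{-s}I_0(2\sqrt{sX})$, where $X=|\mathcal Z|^2/A$ is half the squared matched-filter SNR. We compare the largest value of $e^{-X}|\text{error}|$ over $s\ge0$ and $X\le L$. Since $x_\lambda\le X$ at every phase, this quantity is at most $\bar\epsilon_n$ for the polynomials (15).

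The terms of the power series are positive. At any order up to $n$, its error is therefore at least the term of order $n+1$. Evaluating that term at $s=n+1$ and $X=L$ gives the lower bound

$$e^{-(n+1)-L}\,\frac{[(n+1)L]^{n+1}}{[(n+1)!]^2}. \tag{23}$$

**Table I.** Worst-case errors. The third column counts the statistics $T^{(k)}_{ab}$ with $k\le n$. The fourth is (23) at $n=40$ and $n=80$. The last is (15) with $r=3$, $5$, $2.4$ and $4$, from top to bottom.

| $\rho_{\rm th}$ | $n$ | Statistics | Power series | Refitted |
|---|---|---|---|---|
| 8 | 26 | 6930 | $>1.2\times10^{-3}$ | $<7.3\times10^{-4}$ |
| 8 | 40 | 23821 | $>1.2\times10^{-3}$ | $<3\times10^{-12}$ |
| 12 | 50 | 45526 | $>1.1\times10^{-3}$ | $<4.5\times10^{-4}$ |
| 12 | 80 | 180441 | $>1.1\times10^{-3}$ | $<10^{-19}$ |

Orders 40 and 80 are the lowest at which Ref. [9] reports converged posteriors for these thresholds. The refitted expansion has a smaller worst-case error with less than a third of the statistics, even though (15) makes no use of $\rho_0$.

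The year simulated in Ref. [9] has $N\xi\simeq7.4\times10^4$. At $\rho_{\rm th}=8$ and $n=40$, Eqs. (15) and (22) guarantee $\Delta(\widetilde\Lambda_n)<10^{-5}$ for a run of that size.

## IV. Showing that no lower order suffices

### A. The limit of rare mergers

Optimality is an asymptotic statement, so we must specify a limit. Let a segment have $M$ samples per detector. A merger is drawn from a fixed distribution of templates supported in a window of $M_0\le M$ samples. It is then shifted cyclically by a uniformly random number of samples. The length $M$ may grow, or it may equal $M_0$, in which case the waveforms are unrestricted.

Distances are uniform in volume, so that $\Pr(\rho_{\rm opt}>t\mid\lambda)=[\rho_{\min}(\lambda)/t]^3$ for $t\ge\rho_{\min}(\lambda)>0$. We let the merger rate $\xi/M$ go to zero and set

$$x_0=\ln\frac{M}{2M_0\xi},\qquad\rho=\frac{\rho_0}{\cos\vartheta},\qquad\vartheta\in(0,\pi/2)\ \text{fixed}. \tag{24}$$

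Two templates overlap only if their windows meet, so $\omega_n\le2M_0/M$. Also, $|z_\lambda|$ is at most the norm of the data in one window, so $\alpha\le Me^{-L+o(L)}\ll\xi$. Thus (7) holds.

Our second main result is the following. For every $\delta\in(0,1)$ there is a constant $C_1$, depending on $\delta$, $\vartheta$ and the population, such that for runs with $C_1\rho^3\le N\xi\le e^{o(\rho^2)}$ and for large $\rho$,

$$\boxed{\ \begin{aligned}n\ge(1+\delta)n_*:&\quad\Delta(\widetilde\Lambda_n)\to0,\\ n\le(1-\delta)n_*:&\quad\Delta(P)>1/4\ \text{ for every search of order }n.\end{aligned}\ } \tag{25}$$

The lower limit on $N\xi$ says only that the run contains enough mergers near the threshold. The first line follows from (14) and (22), since $\epsilon_n$ does not increase with $n$. In the rest of this section we prove the second line, by constructing a bounded statistic that responds to mergers but is orthogonal to every polynomial of degree $2n$.

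### B. A statistic that low orders cannot see

Appendix C supplies the construction in one variable. There are fixed multiples of $L$, denoted $\ell,x_1,x_2$, with $x_0<\ell<x_1<x_2<L$, and a constant $c>0$. With $S=[x_1,x_2]$, there is a function $b=1_S+b_{\rm in}$, where $b_{\rm in}$ is supported on $[0,\ell]$, such that

$$|b_{\rm in}(x)|\le e^{-cL+x-Q(x)},\qquad\int b(\zeta^2/2)\,\zeta^k\,d\gamma(\zeta)=0\quad(0\le k\le2n). \tag{26}$$

In particular $|b|\le1$. Since $2Q\ge x+x_0$, we also have

$$V\equiv\int b^2d\gamma\le e^{-x_1}+\rho\,e^{-2cL-x_0}. \tag{27}$$

Fix a template in the support of the population, and let $v_1,\dots,v_J$ be its shifts by multiples of $2M_0$ samples, with $J=\max\{1,\lfloor M/2M_0\rfloor\}$. Then $M/4M_0\le J\le2\xi e^{x_0}$. By (27), $JV/\xi$ is exponentially small in $L$.

Let $\Theta_j$ be the set of templates whose window meets that of $v_j$. These sets are disjoint. Write $d=d^\perp+\sum_j\zeta_jv_j$, with $d^\perp$ orthogonal to every $v_j$. A template in $\Theta_j$ then involves no $\zeta_k$ other than $\zeta_j$.

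This has two consequences. At fixed $d^\perp$, the event $U$ is either empty or a product of conditions $\zeta_j\in I_j$, with intervals $I_j$. Moreover,

$$\Lambda=\Lambda_0(d^\perp)+\sum_jG_j(\zeta_j,d^\perp), \tag{28}$$

where $G_j\ge0$ is the part of the average (2) that comes from $\Theta_j$.

Choose $\eta>0$ with $x_2\le(1-\eta)^2L$ and $3\eta\le c/2$. Let $\mathcal G_j$ be the event that $d^\perp$ has norm at most $\eta\rho$ on the samples covered by $\Theta_j$, of which there are at most $3M_0$ per detector. On $\mathcal G_j$, every template in $\Theta_j$ has $|z_\lambda|\le|\zeta_j|+\eta\rho$. So $I_j$ contains the support of $b(\zeta_j^2/2)$, and on that support (3) gives $G_j\le\Pr(\Theta_j)\,e^{\zeta_j^2/2+3\eta L}$. It follows that

$$\sum_j\mathbb E_0\big[1_{\mathcal G_j}\,|b_{\rm in}(\zeta_j^2/2)|\,G_j\big]\le\rho\,e^{-cL/2}. \tag{29}$$

The corresponding sum for the other part of $b$ is

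$$q=\sum_j\mathbb E_0\big[1_U1_{\mathcal G_j}1_S(\zeta_j^2/2)\,G_j\big]. \tag{30}$$

This is the probability that a merger lies in some $\Theta_j$ and produces an unresolved segment in which $\mathcal G_j$ holds and $\zeta_j^2/2\in S$. We claim that $q\ge c_1\rho^{-3}$ for a constant $c_1>0$.

To see this, consider mergers that share a window with some $v_j$, whose template is within a small fixed distance $\eta'$ of $v_j$, and whose SNR is in the middle third of $[\sqrt{2x_1},\sqrt{2x_2}]$. Their probability is at least a constant times $\rho^{-3}$, because $J/M\ge1/4M_0$ and distances are uniform in volume.

For such a merger, $d$ differs from $\rho_{\rm opt}v_j$ on the samples of $\Theta_j$ by at most $\eta'\rho$ plus noise of bounded dimension. For small $\eta'$, both $\mathcal G_j$ and $\zeta_j^2/2\in S$ then hold with probability tending to one. These conditions keep the templates of $\Theta_j$ below the threshold. All other templates see only noise and cross it with probability at most $\alpha\to0$. This proves the claim.

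We now define $b_j=1_{\mathcal G_j}b(\zeta_j^2/2)$ and add these terms until the sum first leaves $[-1,1]$:

$$\Phi_0=0,\qquad\Phi_j=\Phi_{j-1}+\chi_jb_j,\qquad\chi_j=1\{|\Phi_{j-1}|\le1\},\qquad\Phi=\Phi_J. \tag{31}$$

Then $|\Phi|\le2$. The factor $\chi_j$ does not depend on $\zeta_j$, so integrating the $j$th term over $\zeta_j$ first and using (26) gives

$$\mathbb E_0[1_U\Phi\,\hat m]=0\qquad\text{for every polynomial }\hat m\text{ of degree}\le2n. \tag{32}$$

### C. Lower bound on the error

We next evaluate $\Phi$ on the true likelihood. Given $d^\perp$ and $U$, the $\zeta_k$ are independent under noise, and each $b_k$ has zero mean and variance at most $2V$. The terms $\chi_kb_k$ are therefore orthogonal, and this remains true for $k\ne j$ if we also condition on $\zeta_j$. Under that conditioning,

$$\Pr(\chi_j=0)\le2JV,\qquad\mathbb E_0\Phi^2\le2b_j^2+4JV. \tag{33}$$

In $\mathbb E_0[1_U\Phi m]$, the term $\chi_jb_j$ annihilates every part of (28) except $G_j$. In $\mathbb E_0[1_U\Phi^2m]$, the part $1-\xi+\xi\Lambda_0$ depends only on $d^\perp$ and contributes at most $2JV$. The quantities $JV/\xi$ and (29) are exponentially small, while $q\ge c_1\rho^{-3}$. Using (33) for the terms $G_j$, we find

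$$\mathbb E_0[1_U\Phi m]=\xi q\,[1+o(1)],\qquad\mathbb E_0[1_U\Phi^2m]\le2\xi q\,[1+o(1)]. \tag{34}$$

For a polynomial $\hat m$ of degree at most $2n$, put $u=\hat m-m$ and

$$\mathcal E(\hat m)=\mathbb E_0\Big[1_U\frac{u^2}{m+|u|}\Big]. \tag{35}$$

We have $|u|\le m+u^2/(m+|u|)$ and $\Phi^2\le4$. The Cauchy–Schwarz inequality then gives

$$\big(\mathbb E_0[1_U\Phi u]\big)^2\le\mathcal E\;\mathbb E_0[1_U\Phi^2(m+|u|)]\le\mathcal E\,\big(2\,\mathbb E_0[1_U\Phi^2m]+4\mathcal E\big).$$

By (32) and (34), the ratio $t=\mathcal E/\xi q$ satisfies $4t^2+4t\ge1-o(1)$. For large $\rho$, therefore,

$$\mathcal E(\hat m)\ge\frac{\xi q}{5}\ge\frac{c_1\xi}{5\rho^3}. \tag{36}$$

Finally, suppose that a search of order $n$ has $\Delta(P)\le1/4$. Let $\hat m=\pm\widetilde m/\mathbb E_0|\widetilde m|$, with the sign chosen so that $\mathbb E_0\hat m\ge0$. On $U$ this is a polynomial of degree at most $2n$.

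The assumption gives $|\mathbb E_0\widetilde m|^N\ge3/4$ and $3/4\le(\mathbb E_0|\widetilde m|)^N\le5/4$. Hence $(\mathbb E_0\hat m)^N\ge3/5$, and

$$\mathbb E_0\big[|\hat m|-\hat m\big]\le\ln(5/3)/N.$$

It also shows that the probability densities $\prod_i|\hat m(d_i)|$ and $\mathcal L$ are within $1/4$ in total variation. Their Hellinger affinity $(\mathbb E_0\sqrt{|\hat m|m})^N$ is then at least $3/4$, so

$$\mathbb E_0\big(\sqrt{|\hat m|}-\sqrt m\big)^2\le2\ln(4/3)/N.$$

The function $u^2/(m+|u|)$ has slope at most one in absolute value. At $u=|\hat m|-m$ it is at most $4(\sqrt{|\hat m|}-\sqrt m)^2$. Thus

$$\mathcal E(\hat m)\le\frac{8\ln(4/3)+\ln(5/3)}{N}<\frac3N.$$

This contradicts (36) when $N\xi\ge15\rho^3/c_1$, which completes the proof of (25).

## V. Conclusion

We have determined how many orders of cross moments are needed to reproduce the likelihood of an intermittent background.

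(i) With refitted distance moments, the statistics of Ref. [9] converge at the order $n_*$ of (13), between one quarter and one half of the order of the power series. The number of two-detector statistics grows as $n^3$, so it falls asymptotically by a factor of 8 to 64.

(ii) The truncation error has a proven bound, which carries over to the Bayes factor and the population posterior. It holds for any network and allows higher harmonics and precession.

(iii) In the limit of rare mergers, no choice of weights and no other polynomial statistics can lower the leading order.

These results have several limitations. (i) We assume Gaussian noise of known spectrum and at most one merger per segment. (ii) The lower bound is asymptotic and concerns reproducing the likelihood by a polynomial. It does not exclude a mere detection at lower order, or nonlinear combinations of several low-order statistics. (iii) The margin above $n_*$ is not small at $\rho_{\rm th}=8$, which is why the gain in Table I is more modest than the asymptotic one. (iv) The tabulated evaluation of Ref. [9] costs the same per segment at every order, so our savings are in the number of statistics and of weights to precompute. We have not implemented the refit, and an implementation should use an orthogonal basis to limit cancellations among the $c_k$.

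## Appendix A: Convergence of the fit

Let $f$ be entire and real on the real axis, with $|f(z)|\le e^{|z|}$. Put $k=n+1$ and $\beta=(k-n_*)/L$, so that $0<\beta\le3/4$. We construct a polynomial $p$ of degree at most $n$ with

$$|f(x)-p(x)|\le CL^4e^{-3\beta^2L/4}\,e^{Q(x)}\quad\text{on }[0,L]. \tag{A1}$$

Together with (3) and $\|f\|\le\sqrt\rho\sup|f|e^{-Q}$, this gives (14). If $\beta<L^{-1/2}$ we can take $p=0$, so we assume $\beta\ge L^{-1/2}$. Below, $C$ denotes absolute constants.

**The weight on the unit circle.** Let $a=L/4$ and $x(w)=a(w+2+1/w)$. For $w=e^{i\phi}$, the point $x=2a(1+\cos\phi)$ covers $[0,L]$ and equals $x_0$ at $\phi=2\vartheta$. Therefore

$$Q=\frac{x_0}2+a+a\cos\phi+a\max\{\cos\phi-\cos2\vartheta,0\}=\sum_{j\ge0}q_j\cos j\phi.$$

Set $S_j=\sin(2j\vartheta)/j$ and $S_0=2\vartheta$. Integration by parts gives, for $j\ge1$,

$$q_j=a\,\delta_{j1}+\frac{a}{\pi j}(S_{j-1}-S_{j+1}),\qquad|q_j|\le\frac{L}{2j^2}. \tag{A2}$$

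The function $H(w)=\sum_{j\ge0}q_jw^j$ is analytic in the unit disc and continuous on its closure, with ${\rm Re}\,H=Q$ on the circle. Summing the series for $D(w)=wH'(w)$ gives

$$D(w)=aw+\frac a\pi\Big[2\vartheta w+\sin2\vartheta+\frac{w-1/w}{2i}\ln\frac{1-we^{-2i\vartheta}}{1-we^{2i\vartheta}}\Big]. \tag{A3}$$

Its real part on the circle is

$$\nu(\phi)=a\cos\phi+\frac a\pi\Big[2\vartheta\cos\phi+\sin2\vartheta+\sin\phi\,\ln\Big|\frac{\sin(\phi/2-\vartheta)}{\sin(\phi/2+\vartheta)}\Big|\Big]. \tag{A4}$$

On $[0,\pi]$ the logarithm is not positive, since $\sin^2(\phi/2+\vartheta)-\sin^2(\phi/2-\vartheta)=\sin\phi\sin2\vartheta\ge0$. Hence $\nu\le n_*$, which is the origin of (13).

The coefficients of $D$ are square summable, so ${\rm Re}\,D$ is the Poisson integral of $\nu$ and is at most $n_*$ throughout the disc. Integrating along a radius,

$${\rm Re}\,H(e^{-u-i\phi})\ge Q(x(e^{i\phi}))-n_*u\qquad(u>0). \tag{A5}$$

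**The interpolation nodes.** Since $k>n_*$, the measure $d\sigma=[k-\nu(\phi)]\,d\phi/\pi$ on $[0,\pi]$ is positive and has mass $k$. Place $k$ nodes $t_j=x(e^{i\phi_j})$ where its cumulative mass equals $j-1/2$, and let $T(z)=\prod_j(z-t_j)$.

For $w=e^{u+i\phi}$ with $u>0$, we have the factorization

$$x(w)-x(e^{i\phi'})=aw\,(1-e^{i\phi'}/w)(1-e^{-i\phi'}/w). \tag{A6}$$

At fixed $\phi$ and $\phi'$, its modulus increases with $u$ and lies between $L\sinh^2(u/2)$ and $L\cosh^2(u/2)$. Expanding its logarithm in powers of $1/w$ gives

$$\int\ln|x(w)-x(e^{i\phi'})|\,d\sigma(\phi')=k\ln a+ku+{\rm Re}\,H(1/w)-q_0. \tag{A7}$$

The counting function of the nodes differs from the cumulative mass by at most $1/2$. So $\ln|T(x(w))|$ differs from (A7) by at most half the total variation of the integrand. The distance from $x(w)$ to a point of $[0,L]$ has a single minimum, so this variation is at most $4\ln\coth(u/2)$. Thus

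$$\tanh^2\frac u2\le\frac{|T(x(w))|}{a^k\exp[ku+{\rm Re}\,H(1/w)-q_0]}\le\coth^2\frac u2. \tag{A8}$$

**The interpolation error.** By the monotonicity in $u$, we can bound $T$ on $[0,L]$ by its value at $u=1/L$. There $ku\le1$, and (A2) gives $|{\rm Re}\,H(1/w)-Q|\le\sum_j|q_j|\min\{1,j/L\}\le\frac12\ln L+C$. Hence

$$|T(x)|\le CL^{5/2}\,a^k\,e^{Q(x)-q_0}\quad\text{on }[0,L]. \tag{A9}$$

Now take the ellipse $z=x(w)$ with $u=2\beta$. On it, $|z|=x(e^{i\phi})+L\sinh^2\beta\le Q(x(e^{i\phi}))+L\sinh^2\beta$. Equations (A5) and (A8) give

$$|f(z)/T(z)|\le a^{-k}e^{q_0}\coth^2\!\beta\;e^{L\sinh^2\beta-2\beta^2L}. \tag{A10}$$

Let $p$ interpolate $f$ at the nodes. Hermite's formula for the error reads

$$f(x)-p(x)=\frac{T(x)}{2\pi i}\oint\frac{f(z)}{T(z)}\frac{dz}{z-x}.$$

For $x=x(e^{i\phi'})$, Eq. (A6) gives $dz/(z-x)=[1+2\sum_{j\ge1}w^{-j}\cos j\phi']\,dw/w$, and the bracket is at most $\coth\beta$ in modulus. We multiply this by (A9) and (A10), and use $\coth\beta\le2\sqrt L$ and $\sinh^2\beta\le5\beta^2/4$ for $\beta\le3/4$. The result is (A1).

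## Appendix B: A bound with explicit constants

Here we prove (15) for any $f$ as in Appendix A. Let $F(w)=e^{-2a}f(x(w))$, and let $f_j$ be the Laurent coefficients of $F(w)e^{-2a/w}$. On the circle $w=re^{i\phi}$ with $r>1$,

$$\ln\big|F(w)e^{-2a/w}\big|\le a(r+1/r-2)+2a(1-1/r)\cos\phi\le a(r-1/r).$$

The Laurent coefficients of $e^{2a(w-1/w)}$ are the Bessel functions $J_j(4a)$. Cauchy's estimate for the two functions gives

$$\sum_{j>n}|f_j|\le\frac{\tau}{1-1/r},\qquad\sum_{j\ge2n+2}|J_j(4a)|\le\frac{\tau^2}{1-1/r}<1. \tag{B1}$$

Consider the linear system

$$R_j+\sum_{l>n}J_{j+l}(4a)\,R_l=f_j\qquad(j>n), \tag{B2}$$

whose Hankel matrix also appears in the theory of Toeplitz determinants [19]. By (B1), its Neumann series converges to a real solution with $\sum_j|R_j|\le\bar\epsilon_n/2$.

On the unit circle, define $R(w)=\sum_{j>n}R_jw^j$ and

$$G(w)=F(w)-R(w)\,e^{2a/w}-R(1/w)\,e^{2aw}.$$

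Equation (B2) says that $G(w)e^{-2a/w}$ contains no power of $w$ above $n$. Multiplying by $e^{2a/w}$ shows that the same holds for $G$. Since $G(w)=G(1/w)$, it is a polynomial of degree at most $n$ in $x(w)$.

Setting $\bar p=e^{2a}G$, we obtain $|f-\bar p|\le2e^{2a+2a\cos\phi}\sum_j|R_j|\le\bar\epsilon_ne^x$, which is (15).

## Appendix C: Constructing the test function

Here we construct the function $b$ of (26) for $n\le(1-\delta)n_*$. The idea is that the values of a polynomial of such low degree near the threshold are determined, with exponentially small weights, by its values at smaller $x$.

We use $x(w)$, $H$ and $D$ of Appendix A for a shorter interval $[0,\ell]$, with the same $x_0$. Then $H(1)=\ell$, and $D(1)$ is the order (13) for that interval. By continuity, we can fix $\ell/L<1$ with $\ell>x_0$ and $D(1)\ge(1-\delta/2)n_*$. Since $n_*\ge L/4$, this gives $D(1)\ge n+\delta L/8$.

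By (A3), $D/L$ is a fixed function that is continuous at $w=1$. So there is a fixed $u_0>0$ such that $\ell\cosh^2u_0<L$ and $D(e^{-u})\ge n+\delta L/16$ for $0\le u\le2u_0$. Let $S$ be the interval of points $x=x(e^{-u})=\ell\cosh^2(u/2)$ with $u_0\le u\le2u_0$. For these points,

$$nu+H(e^{-u})\le\ell-\frac{\delta u_0L}{16}\le x-2cL,\qquad c\equiv\frac{\delta u_0}{32}. \tag{C1}$$

For a real polynomial $p$ of degree at most $n$, the function $(1-w^2)\,w^n\,p(x(w))\,e^{-H(w)}$ is analytic in the disc and continuous on its closure. We apply Cauchy's formula at $w=e^{-u}$ and change variables on the circle to $t=x(e^{i\phi})$, for which $|1-w^2|\,|d\phi|=4|dt|/\ell$. This gives

$$p(x)=\int_0^\ell\mathcal K(x,t)\,p(t)\,dt,\qquad|\mathcal K(x,t)|\le\frac{4\,e^{nu+H(e^{-u})-Q(t)}}{\pi\ell\,(1-e^{-u})(1-e^{-2u})}, \tag{C2}$$

with a real kernel $\mathcal K$ that does not depend on $p$.

For $0\le t\le\ell$, we now define

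$$b_{\rm in}(t)=-\sqrt t\,e^t\int_S\mathcal K(x,t)\,\frac{e^{-x}}{\sqrt x}\,dx.$$

Equations (C1) and (C2) give $|b_{\rm in}(t)|\le e^{-cL+t-Q(t)}$ for large $L$. Equation (C2) also gives $\int(1_S+b_{\rm in})\,p\,e^{-x}x^{-1/2}dx=0$ for every $p$ of degree at most $n$.

Since $x=\zeta^2/2$ has density $e^{-x}/\sqrt{\pi x}$ under $\gamma$, this is the orthogonality in (26) for even powers of $\zeta$. The odd powers vanish by symmetry.
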